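\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\s}{\subseteq}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}
\newcommand{\rk}{\le_{\mathrm{RK}}}
\newcommand{\br}{$\blacktriangleright$\ }
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\range}{Im}
\DeclareMathOperator{\p}{P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
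\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Q}{Question}

\title{Prescribing the reduced powers of a Souslin tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Assume $V=L$, and let $\lambda$ be regular and uncountable. We determine all possibilities for the sets of
ultrafilters $\U$, over cardinals $\theta<\lambda$, for which the reduced power $T^\theta/\U$ of a
$\lambda^+$-Souslin tree has a cofinal branch, is Kurepa, or is not almost Souslin.
The restrictions come from the Rudin--Keisler order and from sums of ultrafilters.

For example, every nonprincipal ultrafilter $\U$ over $\omega$ has an $\aleph_2$-Souslin tree $T$ such that
$T^\omega/\V$ is Kurepa if $\U\rk\V$, and is Aronszajn otherwise.
The construction also removes the ``respecting'' hypothesis from a theorem of Brodsky and Rinot.
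\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa$ be a regular uncountable cardinal. A \emph{$\kappa$-tree} is a tree $T$ of height $\kappa$ whose
levels $T_\alpha$ have size less than $\kappa$. It is \emph{Aronszajn} if it has no cofinal branch,
\emph{Souslin} if it also has no antichain of size $\kappa$, and \emph{Kurepa} if it has more than $\kappa$
cofinal branches. It is \emph{$\chi$-complete} if chains of size less than $\chi$ have upper bounds.
Put $T\res\alpha=\bigcup_{\beta<\alpha}T_\beta$ and $E^\kappa_\chi=\{\alpha<\kappa\mid\cf(\alpha)=\chi\}$,
and define $E^\kappa_{\ge\chi}$ likewise. A $\lambda^+$-tree is \emph{almost Souslin} if no antichain meets
stationarily many of the levels in $E^{\lambda^+}_{\cf(\lambda)}$.
A tree is \emph{streamlined} if it is a downward-closed subset of ${}^{<\kappa}H_\kappa$, ordered by inclusion.

A \emph{level sequence} is a function $g:J\to T_\alpha$, for some $\alpha$.
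Given an ultrafilter $\U$ over $J$, the \emph{reduced power} $T^J/\U$ consists of the classes $[g]$ of level
sequences, with equality and order computed modulo $\U$.
We call $\kappa$ \emph{$({<}\chi)$-closed} if $\mu^{<\chi}<\kappa$ for all $\mu<\kappa$.
In that case $T^J/\U$ is a $\kappa$-tree whenever $|J|<\chi$.

Devlin showed that the reduced $\omega$-power of an $\aleph_2$-Souslin tree can be Aronszajn \cite{Dev83}
and can be Kurepa \cite{Dev81}. Brodsky and Rinot \cite{BR} began the study of several powers of one tree.
Their Theorem~1.1 lists four patterns of behavior, in $L$, for the powers of an $\aleph_3$-Souslin tree by one
ultrafilter over $\omega$ and one over $\omega_1$.\footnote{Our references to \cite{BR} follow its arXiv version.}
Later, trees that admit or omit ascent paths of a given width were obtained from weaker hypotheses by
Lambie-Hanson and L\"ucke \cite{LL} and by Brodsky and Rinot \cite{BR2}.
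These constructions tell powers apart by the size of the index set.
Here we control the power by each individual ultrafilter, and identify all the patterns that occur.

Suppose that $\chi<\kappa$ is regular and uncountable, and that $\kappa$ is $({<}\chi)$-closed.
Let $\mathbb U_\chi$ be the set of uniform ultrafilters over infinite cardinals below $\chi$.
For $\U\in\mathbb U_\chi$ over $\theta$, abbreviate $T^\theta/\U$ by $T^\U$, and put
\begin{align*}
\bB(T)&=\{\U\in\mathbb U_\chi\mid T^\U\text{ has a cofinal branch}\},\\
\bK(T)&=\{\U\in\mathbb U_\chi\mid T^\U\text{ is Kurepa}\},\\
\bN(T)&=\{\U\in\mathbb U_\chi\mid\text{some antichain of }T^\U\text{ meets stationarily many levels in }E^\kappa_\chi\}.
\end{align*}
Recall that $\U\rk\V$ iff $\U$ is the image of $\V$ under some map.
\emph{Upward closed} will refer to this order on $\mathbb U_\chi$.

\begin{definition}\label{over}
An ultrafilter $\V$ over $J$ \emph{lies over} $\bA\s\mathbb U_\chi$ if there are $\U_j\in\bA$ and
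$i_j\in\bigcup\U_j$, for $j\in J$, such that for every choice of sets $A_\U\in\U$ ($\U\in\bA$),
\[\{j\in J\mid i_j\in A_{\U_j}\}\in\V.\]
Let $\cl(\bA)$ be the set of all $\V\in\mathbb U_\chi$ that lie over $\bA$.
We say that $\bA$ is \emph{sum-closed} if $\cl(\bA)=\bA$.
\end{definition}

In other words, $\V$ lies over $\bA$ iff it is Rudin--Keisler above a sum of members of $\bA$ along some,
possibly principal, ultrafilter. It suffices to specify $(\U_j,i_j)$ on a set in $\V$.
Our main result is the following.

\begin{theorem}\label{main}
Assume $V=L$. Let $\lambda$ be a regular uncountable cardinal, and put $\kappa=\lambda^+$ and $\chi=\lambda$.

For all $\bB,\bK,\bN\s\mathbb U_\lambda$, the following are equivalent:
\begin{enumerate}
\item there is a $\lambda^+$-Souslin tree $T$ with $\bB(T)=\bB$, $\bK(T)=\bK$ and $\bN(T)=\bN$;
\item $\bB$ and $\bK$ are sum-closed, $\bK\s\bB$, and $\bN$ is upward closed.
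\end{enumerate}
\end{theorem}

The first three patterns of \cite[Theorem~1.1]{BR} are the cases in which $\lambda=\aleph_2$ and
$\bB=\bK=\bN$ is empty, is all of $\mathbb U_\lambda$, or is the set of uniform ultrafilters over $\omega_1$.
The fourth asks for a non-Aronszajn $\omega$-power together with an Aronszajn $\omega_1$-power.
That assertion needs correction: the pattern cannot occur in $L$ (Proposition~\ref{rowfour}).
It does occur in a forcing extension of $L$ (Corollary~\ref{patterns}).

As in \cite{BR}, objects are placed in a reduced power by means of ascent paths.
For a filter $\F$ over $\theta$ and a streamlined $\kappa$-tree $X$, an \emph{$(\F,X)$-ascent path}
through $T$ is a system of maps $h_u:\theta\to T_{\dom(u)}$ ($u\in X$) such that
$\{i\mid h_u(i)<_Th_v(i)\}\in\F$ whenever $u\subsetneq v$, and $\{i\mid h_u(i)\ne h_v(i)\}\in\F$
whenever $u\neq v$ are on the same level.
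For an injective level sequence $\vec w$, the \emph{derived tree} $T(\vec w)$ consists of the level
sequences that extend $\vec w$ coordinatewise. The tree $T$ is \emph{$\chi$-free} if $T(\vec w)$ is Souslin
whenever $\vec w$ has nonzero length less than $\chi$.

Our hypotheses are instances of the proxy principle of \cite{BR1}. For a set of ordinals $C$, let
$\acc(C)=\{\alpha\in C\mid\sup(C\cap\alpha)=\alpha>0\}$ and $\nacc(C)=C\setminus\acc(C)$.

\begin{definition}
Let $\nu,\chi<\kappa$ be infinite cardinals with $\nu$ regular, and let $\vartheta\in\{1,\kappa\}$.
We write $\p_\chi(\kappa,{\sq_\nu},\vartheta)$ if $\diamondsuit(\kappa)$ holds and there are clubs
$C_\alpha\s\alpha$, for $\alpha\in\acc(\kappa)$, such that:
\begin{itemize}
\item for each $\alpha$, either $C_\delta=C_\alpha\cap\delta$ for all $\delta\in\acc(C_\alpha)$,
or $\otp(C_\alpha)<\nu$ and $\nacc(C_\alpha)$ contains only successor ordinals;
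\item given cofinal sets $A_i\s\kappa$ ($i<\vartheta$), stationarily many $\alpha\in E^\kappa_{\ge\chi}$
satisfy $\sup(\nacc(C_\alpha)\cap A_i)=\alpha$ for all $i<\min\{\alpha,\vartheta\}$.
\end{itemize}
When $\nu=\omega$, the first alternative always holds, and we write $\sq$ for $\sq_\nu$.
\end{definition}

This is $\p(\kappa,2,{\sq_\nu},\vartheta,\{E^\kappa_{\ge\chi}\},2,1)$ in the notation of \cite{BR1}.
It follows from the principle $\p_{14}(\kappa,{\sq_\nu},\vartheta,\{E^\kappa_{\ge\chi}\})$ used in \cite{BR}.

\begin{fact}\label{proxy}\hfill
\begin{enumerate}
\item \textup{\cite{BR1}} If $V=L$, $\chi<\kappa$, and $\kappa$ is $({<}\chi)$-closed and not weakly compact,
then $\p_\chi(\kappa,{\sq},\kappa)$ holds.
\item \textup{\cite{BR1}} If $\lambda=\lambda^{<\lambda}$ is uncountable, $2^\lambda=\lambda^+$ and
$\square_\lambda$ holds, then adding a Cohen subset of $\lambda$ forces $\p_\lambda(\lambda^+,{\sq},\lambda^+)$.
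\item \textup{\cite{Rin17}} If $\mathsf{GCH}$ and $\square(\lambda^+)$ hold, then so does
$\p_\chi(\lambda^+,{\sq},1)$ for every infinite regular $\chi<\lambda$.
\end{enumerate}
\end{fact}

Theorem~1.8 of \cite{BR} provides a free Souslin tree with an $(\F,X)$-ascent path, where $\F$ is the
co-bounded filter. It assumes that $X$ is \emph{respecting}, which means that the nodes of $X$ can be
anticipated coherently along the proxy sequence. Trees of this kind were built by Rinot and Schindler
\cite{RS}, and the hypothesis is still present in the survey \cite{BRY}. It turns out to be unnecessary.

\begin{theorem}\label{free}
Suppose that $\kappa$ is $({<}\chi)$-closed and $\p_\chi(\kappa,{\sq_\nu},\kappa)$ holds.
Let $X$ be any streamlined $\kappa$-tree, and let $\F$ be any proper $\nu$-complete filter over a cardinal
$\theta<\kappa$ that contains the cofinite sets.

Then there is a $\min\{\chi,\nu\}$-free, $\chi$-complete $\kappa$-Souslin tree with an $(\F,X)$-ascent path.
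\end{theorem}

The new point is to use the proxy principle twice. The first use produces maps that move all tuples from a
given level into a dense set simultaneously. The second feeds these maps back into the construction, so that
no node of $X$ has to be anticipated.

\subsection{Organization of this paper}
Section~\ref{sec2} establishes the restrictions on $\bB(T)$, $\bK(T)$ and $\bN(T)$.
Section~\ref{sec3} contains the construction of the Souslin tree.
Its derived trees are analyzed in Section~\ref{sec4}, which proves Theorem~\ref{free}.
Its reduced powers are analyzed in Section~\ref{sec5}, which also covers inaccessibles and successors of singulars.
Section~\ref{sec6} supplies an auxiliary Kurepa tree and completes the proof of Theorem~\ref{main}.

\subsection{Sample corollaries}
First, the Rudin--Keisler order can be read off from Souslin trees.

\begin{corollary}
Assume $V=L$, let $\lambda$ be regular and uncountable, and let $\U\in\mathbb U_\lambda$.

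Then there is a $\lambda^+$-Souslin tree $T$ such that, for all $\V\in\mathbb U_\lambda$, the tree $T^\V$
is almost Souslin, is Kurepa if $\U\rk\V$, and is Aronszajn otherwise.
\end{corollary}
\begin{proof}
The set $\cl(\{\U\})=\{\V\mid\U\rk\V\}$ is sum-closed by Lemma~\ref{closure}.
Use it as both $\bB$ and $\bK$ in Theorem~\ref{main}, with $\bN=\emptyset$.
\end{proof}

For branches alone, much less than $V=L$ is needed.

\begin{corollary}
Assume $\mathsf{GCH}+\square(\lambda^+)$, and let $\chi<\lambda$ be regular and uncountable,
with $\chi\le\cf(\lambda)$.

Then a subset of $\mathbb U_\chi$ equals $\bB(T)$ for some $\lambda^+$-Souslin tree $T$ iff it is sum-closed.
\end{corollary}
\begin{proof}
By Lemma~\ref{necessary}, Fact~\ref{proxy}(3) and Theorem~\ref{realize}(1).
\end{proof}

When the continuum is large, powers by different cardinals can be made independent of one another.

\begin{corollary}\label{patterns}
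Let $\lambda$ be regular and uncountable in $L$, and let $\Theta$ be the set of infinite $L$-cardinals below it.
In a cofinality-preserving extension of $L$, there are uniform ultrafilters $\U_\theta$ over $\theta$
\textup{(}$\theta\in\Theta$\textup{)} with the following property.

For all $B,N\s\Theta$ and $K\s B\cap N$, there is a $\lambda^+$-Souslin tree $T$ such that
$T^\theta/\U_\theta$ is Aronszajn iff $\theta\notin B$, Kurepa iff $\theta\in K$,
and almost Souslin iff $\theta\notin N$.
\end{corollary}
\begin{proof}
Add $\lambda$ Cohen reals to $L$, and then a Cohen subset of $\lambda$. In the extension,
$2^{\aleph_0}=\lambda=\lambda^{<\lambda}$, the $\lambda^+$-Kurepa trees of $L$ remain Kurepa, and
$\p_\lambda(\lambda^+,{\sq},\lambda^+)$ holds by Fact~\ref{proxy}(2).
Take the ultrafilters of Lemma~\ref{independent}, and apply Theorem~\ref{realize}(2) to
$\bB=\cl(\{\U_\theta\mid\theta\in B\})$ and to the sets $\bK$ and $\bN$ defined in the same way.
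\end{proof}

For instance, let $\lambda=\aleph_5$ and $B=\{\aleph_2,\aleph_3\}$. Our trees satisfy $|T_1|\ge\lambda$,
and there are $\lambda^+$ many pairwise eventually different functions in ${}^\lambda\lambda$.
So no power of $T$ by a uniform ultrafilter over $\aleph_5$ is an $\aleph_6$-tree.
This proves the consistency statement about prime numbers in the abstract of \cite{BR},
whose original derivation is affected by the problem described after Proposition~\ref{rowfour}.

\section{Some theory of ultrafilters}\label{sec2}

\begin{lemma}\label{closure}
For every $\bA\s\mathbb U_\chi$, the set $\cl(\bA)$ includes $\bA$ and is sum-closed.
\end{lemma}
\begin{proof}
The map $j\mapsto(\U,j)$ shows that $\U\in\bA$ lies over $\bA$.
For each $\mathcal W\in\cl(\bA)$, fix a witness $i\mapsto(\U^{\mathcal W}_i,\iota^{\mathcal W}_i)$.
Suppose that $j\mapsto(\mathcal W_j,i_j)$ witnesses that $\V$ lies over $\cl(\bA)$.
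Given sets $A_\U\in\U$, the set $\{i\mid\iota_i^{\mathcal W}\in A_{\U_i^{\mathcal W}}\}$ is in $\mathcal W$
for every $\mathcal W\in\cl(\bA)$. Hence $j\mapsto(\U^{\mathcal W_j}_{i_j},\iota^{\mathcal W_j}_{i_j})$
witnesses that $\V$ lies over $\bA$.
\end{proof}

\begin{lemma}\label{necessary}
For every $\kappa$-tree $T$, the sets $\bK(T)\s\bB(T)$ are sum-closed, and $\bN(T)$ is upward closed.
\end{lemma}
\begin{proof}
Let $\mu\in\{1,\kappa^+\}$. Suppose that for each $\U\in\bA$, the tree $T^\U$ has distinct cofinal branches
$\langle[g^{\U,\zeta}_\alpha]\mid\alpha<\kappa\rangle$, for $\zeta<\mu$.
Let $j\mapsto(\U_j,i_j)$ witness that $\V\in\cl(\bA)$, and put $h^\zeta_\alpha(j)=g^{\U_j,\zeta}_\alpha(i_j)$.
Applying Definition~\ref{over} to the sets $\{i\mid g^{\U,\zeta}_\beta(i)<_Tg^{\U,\zeta}_\alpha(i)\}$,
for $\beta<\alpha$, we see that $\langle[h^\zeta_\alpha]\mid\alpha<\kappa\rangle$ is a cofinal branch of $T^\V$.
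Given $\zeta\ne\zeta'$, there is one level $\alpha$ at which the two corresponding branches of $T^{\U_j}$
differ for every $j$, since there are fewer than $\kappa$ indices $j$.
Another application of the definition gives $[h^\zeta_\alpha]\ne[h^{\zeta'}_\alpha]$.

Finally, if $\pi$ maps $\V$ to $\U$, then $[g]\mapsto[g\circ\pi]$ is a level-preserving embedding of
$T^\U$ into $T^\V$.
\end{proof}

\begin{proposition}\label{rowfour}
Assume $V=L$. Let $T$ be an $\aleph_3$-tree, and let $\U_0,\U_1$ be uniform ultrafilters over
$\omega,\omega_1$, respectively. If $T^{\omega_1}/\U_1$ is Aronszajn, then so is $T^\omega/\U_0$.
\end{proposition}
\begin{proof}
By Prikry \cite{Pri}, every uniform ultrafilter over $\omega_1$ is regular in $L$.
As $|\U_0|=\aleph_1$, we may thus fix sets $E_A\in\U_1$ ($A\in\U_0$) such that each $j<\omega_1$ lies in
$E_A$ for only finitely many $A$. Pick $\pi(j)<\omega$ lying in every $A$ with $j\in E_A$.
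Then $\pi^{-1}[A]\supseteq E_A$ for all $A\in\U_0$, so $\U_0\rk\U_1$.
Hence the $\aleph_3$-tree $T^\omega/\U_0$ embeds into $T^{\omega_1}/\U_1$.
\end{proof}

This rules out the last row of the table in \cite[Theorem~1.1]{BR}. The arguments in \cite{BR} for
Aronszajn powers use uniform ultrafilters that are \emph{selective}, in the sense that every function is
constant or injective on a large set. Over an uncountable cardinal, such an ultrafilter is countably
complete, so there is none over $\aleph_n$ for $0<n<\omega$.
The tree constructions of \cite{BR} are not affected by this.

The next lemma uses Kunen's method of independent families \cite{Kun}.

\begin{lemma}\label{independent}
Suppose that $2^{\aleph_0}=\lambda=\lambda^{<\lambda}$, and let $\Theta$ be the set of infinite cardinals
below $\lambda$. Then there are uniform ultrafilters $\U_\theta$ over $\theta$, for $\theta\in\Theta$,
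none of which lies over the set of the others.
\end{lemma}
\begin{proof}
For each $\theta\in\Theta$, we maintain a filter $F_\theta$ and a family $I_\theta\s\mathcal P(\theta)$ that
is independent modulo $F_\theta$. At the start, $F_\theta=\{Z\s\theta\mid|\theta\setminus Z|<\theta\}$ and
$|I_\theta|=2^\theta=\lambda$, by Hausdorff's theorem. There are $\lambda$ steps. Each enlarges the filters
and discards finitely many members of each family. At limits we take unions of the filters and
intersections of the families.

List in type $\lambda$ all pairs consisting of some $\theta\in\Theta$ and a map $j\mapsto(\mu_j,i_j)$ on
$\theta$ with $i_j<\mu_j\in\Theta\setminus\{\theta\}$. To treat such a pair, pick $A_\mu\in I_\mu$ for each
$\mu\ne\theta$, and let $Z=\{j<\theta\mid i_j\in A_{\mu_j}\}$.

\br If $I_\theta$ stays independent when $Z$ is added to $F_\theta$, then add it.
For each $\mu\neq\theta$, add $\mu\setminus A_\mu$ to $F_\mu$ and discard $A_\mu$.

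\br Otherwise, there is a finite intersection $H$ of distinct members of $I_\theta$ or their complements
such that $H\cap Z$ is null modulo $F_\theta$. Add $H$ to $F_\theta$ and discard the members involved,
so that $\theta\setminus Z\in F_\theta$. For each $\mu\ne\theta$, add $A_\mu$ to $F_\mu$ and discard it.

In the end, extend each $F_\theta$ to an ultrafilter. We have defeated every potential witness to
Definition~\ref{over}.
\end{proof}

\section{A microscopic construction with many ascent paths}\label{sec3}

We follow the microscopic approach of \cite{BR1,BR}, in which the nodes of a limit level $\alpha$ are
obtained by climbing along $C_\alpha$. In our version, the diamond sequence dictates the entire action taken
at each step. This allows us to decide which actions are needed after the tree has been built.
The use of an ascent path above every node to get past incoherent levels comes from \cite[Theorem~5.1]{BR}.

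Throughout Sections \ref{sec3}--\ref{sec5}, $\kappa$ is $({<}\chi)$-closed and
$\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ witnesses $\p_\chi(\kappa,{\sq_\nu},\vartheta)$.
By $\diamondsuit(\kappa)$, fix a bijection $\phi:\kappa\to H_\kappa$ and a sequence
$\langle S_\beta\mid\beta<\kappa\rangle$ such that every $\Omega\s H_\kappa$ satisfies
$\Omega\cap\phi[\beta]=S_\beta$ for stationarily many $\beta$.
For members of $H_\kappa$, ``least'' refers to the well-ordering induced by $\phi$. Let
\[\Gamma=\{\alpha\in\acc(\kappa)\mid C_\delta=C_\alpha\cap\delta\text{ for all }\delta\in\acc(C_\alpha)\}.\]
Note that $\acc(C_\alpha)\s\Gamma$ for $\alpha\in\Gamma$.
A \emph{position} is a set $C_\alpha\cap(\gamma+1)$ with $\alpha\in\Gamma$ and $\gamma\in C_\alpha$.
It is either finite, or the union of a finite set with some $C_\delta$, $\delta\le\gamma$.
So fewer than $\kappa$ positions have a given maximum.

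\subsection{Labels and moves}

\begin{definition}
A \emph{blueprint} is a sequence $\langle(\theta_k,\F_k,X^k)\mid k<\kappa\rangle$ with terms of two kinds:
\begin{itemize}
\item the \emph{blank} triple $(1,\mathcal P(1),{}^{<\kappa}1)$, whose filter is improper;
\item triples in which $\theta_k<\kappa$ is an infinite cardinal, $\F_k$ is a proper $\nu$-complete filter
over $\theta_k$ containing the cofinite sets, and $X^k$ is a streamlined $\kappa$-tree.
\end{itemize}
Term $0$ must be blank. If $\nu>\omega$, then term $1$ must not be blank.
If $\vartheta=1$, we require $\theta_k\le\chi$ for all $k$.
\end{definition}

Fix a blueprint. We shall build a streamlined tree $T$. Once $T\res\alpha$ is known, let
\[\Lambda_\alpha=\{(x,k,u,i)\mid x\in T\res\alpha,\ k\le\dom(x)+1,\ u\in X^k_\alpha,\ i<\theta_k\}.\]
We call $\ell=(x,k,u,i)\in\Lambda_\alpha$ a \emph{label} with \emph{base} $x$, and put $s(\ell)=\dom(x)$.
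For $s(\ell)<\beta\le\alpha$, let $\ell|\beta=(x,k,u\res\beta,i)\in\Lambda_\beta$.
The labels sharing a given triple $(x,k,u)$ form a \emph{fiber}.
A set $N\s\Lambda_\alpha$ is \emph{null} if, in every fiber,
\[\{i<\theta_k\mid(x,k,u,i)\notin N\}\in\F_k.\]
We shall use three facts about this notion.
\begin{itemize}
\item[(N1)] The null sets form a $\nu$-complete, possibly improper, ideal. It contains the set of labels
with $k=0$, and every set that meets each fiber in fewer than $\nu$ points.
\item[(N2)] If $\beta\le\alpha$ and $N\s\Lambda_\beta$ is null, then so is its \emph{pullback}
$\{\ell\in\Lambda_\alpha\mid s(\ell)<\beta,\ \ell|\beta\in N\}$.
\item[(N3)] If $\alpha$ is a limit and $N\s\Lambda_\alpha$ is null with $|N|<\cf(\alpha)$, then for all
large $\beta<\alpha$, the map $\ell\mapsto\ell|\beta$ is defined and injective on $N$, and its image is null.
\end{itemize}
The first two are immediate. For the third, take $\beta$ above the heights of the bases in $N$, and large
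enough to separate the distinct nodes $u$ that occur in $N$.

A \emph{move at $\gamma$} is a pair $(N,e)$ such that $N\s\Lambda_{\gamma+1}$ is null, and
$e:T_{\gamma+1}\to T$ satisfies $t\s e(t)$ for all $t$. The \emph{trivial} move is $(\emptyset,\mathrm{id})$.
Given a position $c$ and $\beta>\max(c)$, define a move $m(c,\beta)$ at $\max(c)$ as follows.
If $S_\beta$ is a function, $c\in\dom(S_\beta)$, and $S_\beta(c)$ is a move $(N,e)$ at $\max(c)$ with
$\range(e)\s T\res(\beta+1)$, then $m(c,\beta)=S_\beta(c)$. Otherwise, $m(c,\beta)$ is trivial.
This definition refers to the tree only through $T\res(\beta+1)$.
For $\alpha\in\Gamma$ and $\gamma\in C_\alpha$, write
\[m^\alpha_\gamma=m\bigl(C_\alpha\cap(\gamma+1),\ \min(C_\alpha\setminus(\gamma+1))\bigr).\]

\subsection{The construction}
By recursion on $\alpha<\kappa$, we define $T_\alpha$ and a map $f_\alpha:\Lambda_\alpha\to T_\alpha$ so that:
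\begin{enumerate}
\item[(I)] $T\res(\alpha+1)$ is downward closed, each of its nodes has an extension in $T_\alpha$,
and $|T_\alpha|<\kappa$;
\item[(II)] $f_\alpha(\ell)$ extends the base of $\ell$;
\item[(III)] for every $\beta<\alpha$, the set
$\{\ell\in\Lambda_\alpha\mid s(\ell)<\beta,\ f_\beta(\ell|\beta)\nsubseteq f_\alpha(\ell)\}$ is null.
\end{enumerate}
Observe that (I) below $\alpha$ implies $|\Lambda_\alpha|<\kappa$.

\medskip\noindent\textbf{Base case.} Let $T_0=\{\emptyset\}$. Here $\Lambda_0=\emptyset$.

\medskip\noindent\textbf{Successor level.} Let
\[T_{\alpha+1}=\{t^\smallfrown\langle a\rangle\mid t\in T_\alpha,\ a\in\Lambda_{\alpha+1}\cup\chi\}.\]
Put $f_{\alpha+1}(\ell)=t^\smallfrown\langle\ell\rangle$, where $t$ is the base of $\ell$ if $s(\ell)=\alpha$,
and $t=f_\alpha(\ell|\alpha)$ otherwise. Properties (I) and (II) are clear, and (III) follows from (N2).

\medskip\noindent\textbf{Limit level.}
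We shall define each $f_\alpha(\ell)$ as the union of a cofinal branch of $T\res\alpha$ through the base of $\ell$.
We then let $T_\alpha=\range(f_\alpha)$ if $\cf(\alpha)\ge\chi$, and let $T_\alpha$ consist of the unions of
all cofinal branches of $T\res\alpha$ if $\cf(\alpha)<\chi$.
Every node is the base of a label, and $\kappa$ is $({<}\chi)$-closed, so (I) and (II) will hold.

\br Suppose that $\alpha\notin\Gamma$, so that $\otp(C_\alpha)<\nu$ and $\nu>\omega$.
Call $\ell$ \emph{good} if $\{f_\gamma(\ell|\gamma)\mid s(\ell)<\gamma\in C_\alpha\}$ is a chain,
and in this case let $f_\alpha(\ell)$ be its union. By (III), (N1) and (N2), the other labels form a null set.
Since $\F_1$ is proper, every node of $T\res\alpha$ is the base of a good label.
If $\ell$ is not good, give it the value of the least good label with the same base.
To verify (III) for $\beta<\alpha$, apply (III) at some $\gamma\in C_\alpha$ above $\beta$ and use (N2).

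\br Suppose that $\alpha\in\Gamma$, and fix $\ell\in\Lambda_\alpha$. We define an increasing sequence of
nodes $p_\gamma\in T_\gamma$, for $\gamma\in C_\alpha$ above $s(\ell)$, and let $f_\alpha(\ell)$ be its union.
At the first such ordinal $\gamma$, let $p_\gamma=f_\gamma(\ell|\gamma)$.

Given $p_\gamma$, let $\beta=\min(C_\alpha\setminus(\gamma+1))$, $(N,e)=m^\alpha_\gamma$ and
$t={p_\gamma}^\smallfrown\langle\ell|(\gamma+1)\rangle$. Put
\[p_\beta=\begin{cases}
f_\beta(\ell|\beta),&\text{if }\ell|(\gamma+1)\notin N\text{ and }t\s f_\beta(\ell|\beta);\\
\text{the least extension of $e(t)$ in $T_\beta$},&\text{otherwise.}
\end{cases}\]

At $\delta\in\acc(C_\alpha)$ above $s(\ell)$, let $p_\delta$ be the union of the earlier nodes.
As $\delta\in\Gamma$ and $C_\delta=C_\alpha\cap\delta$, the recursion so far is the very one that defined
$f_\delta(\ell|\delta)$. Therefore
\begin{equation}\label{cohere}p_\delta=f_\delta(\ell|\delta)\in T_\delta.\end{equation}

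To verify (III), fix $\beta<\alpha$ and a fiber $(x,k,u)$ with $\dom(x)<\beta$.
If $\acc(C_\alpha)$ is cofinal in $\alpha$, use \eqref{cohere} and (III) at some $\delta\in\acc(C_\alpha)$
above $\beta$. Otherwise, let
$\gamma_0=\max(\acc(C_\alpha)\cup\{\min(C_\alpha\setminus(\dom(x)+1))\})$,
and let $\langle\gamma_n\mid n<\omega\rangle$ be the increasing enumeration of $C_\alpha\setminus\gamma_0$.
We claim that for each $n$, $\F_k$-almost every $\ell$ in the fiber satisfies
$p_{\gamma_n}=f_{\gamma_n}(\ell|\gamma_n)$. For $n=0$, all of them do.
If $\ell$ satisfies this at $n$, then in the next step $t=f_{\gamma_n+1}(\ell|(\gamma_n+1))$.
By (III) at $\gamma_{n+1}$, and since $N$ is null, the first case of the definition applies to almost all
such $\ell$. This proves the claim. Now choose $n$ with $\gamma_n>\beta$, and apply (III) at $\gamma_n$.

\medskip
The outcome $T=\bigcup_{\alpha<\kappa}T_\alpha$ is a $\chi$-complete $\kappa$-tree,
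which we call the \emph{tree of the blueprint}. The next lemma is read off from the recursion.

\begin{lemma}\label{read}
Let $\alpha\in\Gamma$, $\ell\in\Lambda_\alpha$, $s(\ell)<\gamma\in C_\alpha$ and $(N,e)=m^\alpha_\gamma$. Then:
\begin{enumerate}
\item $f_\alpha(\ell)(\gamma)=\ell|(\gamma+1)$. In particular, $f_\alpha$ is injective;
\item if $\ell|(\gamma+1)\in N$, then $e(f_\alpha(\ell)\res(\gamma+1))\s f_\alpha(\ell)$;
\item $f_\alpha(\ell)\res(\gamma+1)$ depends only on $\ell|(\gamma+1)$ and $C_\alpha\cap(\gamma+1)$.\qed
\end{enumerate}
\end{lemma}

\begin{lemma}\label{ascent}
Suppose that term $k$ is not blank, $x\in T$ and $k\le\dom(x)+1$.
For $u\in X^k$ with $\dom(u)>\dom(x)$, let $h_u(i)=f_{\dom(u)}(x,k,u,i)$.
These maps satisfy both requirements of an $(\F_k,X^k)$-ascent path.
\end{lemma}
\begin{proof}
The first requirement is (III). For the second, let $u\ne v$ be on the same level $\alpha>\dom(x)$.
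Pick $\beta\in[\dom(x),\alpha)$ with $u\res(\beta+1)\ne v\res(\beta+1)$.
By (III) and the successor step, $h_u(i)(\beta)=(x,k,u\res(\beta+1),i)$ for almost all $i$,
and similarly for $v$.
\end{proof}

\subsection{Strategies}
A \emph{strategy} is a function $\Sigma$ that assigns to every position $c$ a move at $\max(c)$.
An ordinal $\alpha$ \emph{obeys} $\Sigma$ if $\alpha\in\Gamma\cap E^\kappa_{\ge\chi}$ and
$m^\alpha_\gamma=\Sigma(C_\alpha\cap(\gamma+1))$ for cofinally many $\gamma\in C_\alpha$.
Whenever we describe a strategy, the moves left unspecified are trivial.

\begin{lemma}\label{obey}\hfill
\begin{enumerate}
\item Given $\chi$ many strategies, stationarily many ordinals obey them all.
\item Suppose that $\vartheta=\kappa$, and that $\mathcal S_\beta$ is a set of fewer than $\kappa$ strategies
for each $\beta<\kappa$. Then stationarily many $\alpha$ obey every member of
$\bigcup_{\beta<\alpha}\mathcal S_\beta$.
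\end{enumerate}
\end{lemma}
\begin{proof}
A strategy $\Sigma$ is a subset of $H_\kappa$. For club many $\beta\in\acc(\kappa)$, every position $c\s\beta$
satisfies $(c,\Sigma(c))\in\phi[\beta]$, and the map in $\Sigma(c)$ takes its values in $T\res\beta$.
Let $A_\Sigma$ be the stationary set of those $\beta$ in this club with $S_\beta=\Sigma\cap\phi[\beta]$.
Then $m(c,\beta)=\Sigma(c)$ for all $\beta\in A_\Sigma$ and all positions $c\s\beta$.

If $\alpha\in E^\kappa_{\ge\chi}$ and $\sup(\nacc(C_\alpha)\cap A_\Sigma)=\alpha$, then $\nacc(C_\alpha)$
contains a limit ordinal. So $\alpha\in\Gamma$, and $\alpha$ obeys $\Sigma$.
Thus any single strategy is obeyed stationarily often. Clause~(2) follows as well: enumerate all the given
strategies in type $\kappa$, and note that for club many $\alpha$, those in
$\bigcup_{\beta<\alpha}\mathcal S_\beta$ appear before $\alpha$.

For (1), let $\langle\Sigma_i\mid i<\chi\rangle$ be given. Fix $h:\chi\to\chi$ taking every value cofinally
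often. Define one strategy $\Sigma$ by recursion on $\max(c)$. Let
\[H(c)=\{\gamma\in c\cap\max(c)\mid m(c\cap(\gamma+1),\min(c\setminus(\gamma+1)))=\Sigma(c\cap(\gamma+1))\},\]
write $\otp(H(c))=\chi\cdot\zeta+r$ with $r<\chi$, and put $\Sigma(c)=\Sigma_{h(r)}(c)$.
Suppose that $\alpha$ obeys $\Sigma$, and let $H$ be the set of all $\gamma\in C_\alpha$ that witness this.
Then $H(C_\alpha\cap(\gamma+1))=H\cap\gamma$ for $\gamma\in C_\alpha$.
As $\cf(\otp(H))=\cf(\alpha)\ge\chi$, the ordinal $\otp(H)$ is a multiple of $\chi$.
So every $\Sigma_i$ is used at cofinally many points of $H$.
\end{proof}

\begin{lemma}\label{souslin} The tree $T$ is $\kappa$-Souslin.
\end{lemma}
\begin{proof}
Every node splits, so it suffices to bound a given maximal antichain $A$.
For $t\in T$, pick an extension $e(t)$ of $t$ that extends a member of $A$.
Let $\Sigma_i$ play, at a position with maximum $\gamma$, the null set of all labels in $\Lambda_{\gamma+1}$
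with last coordinate $i$, together with $e\res T_{\gamma+1}$.
There is an $\alpha$ that obeys $\Sigma_i$ for all $i<\sup_{k<\alpha}\theta_k$,
by Lemma~\ref{obey}(1) if $\vartheta=1$, and by Lemma~\ref{obey}(2) if $\vartheta=\kappa$.
As $T_\alpha=\range(f_\alpha)$, Lemma~\ref{read}(2) shows that every node of $T_\alpha$ extends a member
of $A$. Hence $A\s T\res(\alpha+1)$.
\end{proof}

\section{Freeness without the respecting hypothesis}\label{sec4}

In this section, $\vartheta=\kappa$. An injective sequence $\vec w=\langle w_\xi\mid\xi<\tau\rangle$ of nodes
of a successor level $T_{\epsilon+1}$ is \emph{loose} if $0<\tau<\chi$ and
$\{w_\xi(\epsilon)\mid\xi<\tau\}\cap\Lambda_{\epsilon+1}$ is null.

\begin{theorem}\label{loose} If $\vec w$ is loose, then $T(\vec w)$ is $\kappa$-Souslin.
\end{theorem}
\begin{proof}
The tree $T(\vec w)$ is a $\kappa$-tree, and it has no cofinal branch because $T$ has none.
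Let $A$ be a maximal antichain in it, and let $D$ be the set of its elements that extend a member of $A$.
This set is dense and closed under extensions. We shall find a whole level inside $D$.

\begin{claim}\label{nulltuple}
If $\alpha>\epsilon+1$ and $\langle f_\alpha(\ell_\xi)\mid\xi<\tau\rangle\in T(\vec w)$,
then $\{\ell_\xi\mid\xi<\tau\}$ is null.
\end{claim}
\begin{proof}
If $s(\ell_\xi)>\epsilon$, then the base of $\ell_\xi$ extends $w_\xi$. So these labels lie in distinct
fibers, and form a null set. By (III), all but a null set of the others satisfy
$f_{\epsilon+1}(\ell_\xi|(\epsilon+1))=w_\xi$, and hence $\ell_\xi|(\epsilon+1)=w_\xi(\epsilon)$.
These form a null set by looseness and (N2).
\end{proof}

\begin{claim}\label{selector}
For every $\gamma\ge\epsilon$, there is a map $e_\gamma:T_{\gamma+1}\to T$ with $t\s e_\gamma(t)$ for all $t$,
such that $e_\gamma\circ\vec t\in D$ for every $\vec t\in T(\vec w)\cap{}^\tau T_{\gamma+1}$.
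\end{claim}
\begin{proof}
For $\delta\in\Gamma$ and $x\in T\res\delta$, let $b^\delta_x$ be the value of $f_\delta$ at the unique label
with base $x$ and $k=0$. We treat tuples of such nodes one at a time, as in \cite[\S6]{BR}.

For each $\vec x\in T(\vec w)$, define a strategy $\Sigma_{\vec x}$. Let $c=C_\delta\cap(\beta+1)$ be a
position whose maximum $\beta$ is above the height of the nodes $x_\xi$. By Lemma~\ref{read}(3), the nodes
$t_\xi=b^\delta_{x_\xi}\res(\beta+1)$ depend only on $\vec x$ and $c$. They are pairwise distinct.
Pick $\vec y\in D$ extending $\vec t$. Let $\Sigma_{\vec x}(c)$ consist of the set of labels in
$\Lambda_{\beta+1}$ with $k=0$, and the map that sends each $t_\xi$ to $y_\xi$ and fixes all other nodes.

By Lemma~\ref{obey}(2), some $\delta>\gamma+1$ obeys $\Sigma_{\vec x}$ for every $\vec x\in T(\vec w)$ with
entries in $T\res\delta$. By Lemma~\ref{read}(2), $\langle b^\delta_{x_\xi}\mid\xi<\tau\rangle\in D$ for all
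such $\vec x$. So $e_\gamma(t)=b^\delta_t$ is as required.
\end{proof}

For $\beta>\epsilon$ and a null set $M\s\Lambda_\beta$ of size less than $\chi$, let $\Sigma_{\beta,M}$ play,
at a position with maximum $\gamma\ge\beta$, the pullback of $M$ to $\Lambda_{\gamma+1}$ together with $e_\gamma$.
For each $\beta$, there are fewer than $\kappa$ such sets $M$. So by Lemma~\ref{obey}(2), some
$\alpha>\epsilon+1$ obeys $\Sigma_{\beta,M}$ whenever $\beta<\alpha$.

Let $\vec z\in T(\vec w)\cap{}^\tau T_\alpha$, and write $z_\xi=f_\alpha(\ell_\xi)$.
By Claim~\ref{nulltuple} and (N3), there is $\beta\in(\epsilon,\alpha)$ such that
$M=\{\ell_\xi|\beta\mid\xi<\tau\}$ is defined and null.
Pick $\gamma\in C_\alpha\setminus\beta$ with $m^\alpha_\gamma=\Sigma_{\beta,M}(C_\alpha\cap(\gamma+1))$.
Lemma~\ref{read}(2) gives $e_\gamma(z_\xi\res(\gamma+1))\s z_\xi$ for all $\xi<\tau$.
By Claim~\ref{selector}, $\vec z\in D$.
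\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Let $T$ be the tree of the blueprint whose term $1$ is $(\theta,\F,X)$ and whose other terms are blank.
It is $\chi$-complete and Souslin. Lemma~\ref{ascent} with $x=\emptyset$ and $k=1$ provides the ascent path,
once we let $h_\emptyset$ be constantly $\emptyset$.

Let $\vec w$ be an injective level sequence of nonzero length less than $\min\{\chi,\nu\}$.
It has fewer than $\kappa$ immediate successors in $T(\vec w)$, and by (N1) each of them is loose.
So $T(\vec w)$ is Souslin by Theorem~\ref{loose}.
\end{proof}

\section{Souslin trees with prescribed reduced powers}\label{sec5}

In this section, $\nu=\omega$, so that $\Gamma=\acc(\kappa)$. We first show that all cofinal branches and
all stationary antichains in a reduced power of $T$ come from the blueprint.

\begin{lemma}\label{reduce}
Let $\V$ be an ultrafilter over a set $J$ of size less than $\chi$, let $S\s E^\kappa_{\ge\chi}$ be
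stationary, and let $g_\alpha:J\to T_\alpha$ for $\alpha\in S$. Suppose that either
\begin{itemize}
\item[(a)] $S=E^\kappa_{\ge\chi}$ and the classes $[g_\alpha]$ form a chain in $T^J/\V$; or
\item[(b)] $\vartheta=\kappa$ and the classes $[g_\alpha]$ form an antichain in $T^J/\V$.
\end{itemize}
Then there are a stationary $S'\s S$, an ordinal $\epsilon<\min(S')$, and labels
$(x_j,k_j,u^\alpha_j,i_j)\in\Lambda_\alpha$ for $\alpha\in S'$ and $j\in J$, with $x_j\in T\res\epsilon$, such that:
\begin{enumerate}
\item for every choice of sets $A_k\in\F_k$ \textup{(}$k<\kappa$\textup{)}, $\V$-almost all $j$ satisfy
$i_j\in A_{k_j}$;
\item if $\alpha\in S'$ and $\epsilon\le\beta\le\alpha$, then
$g_\alpha(j)\res\beta=f_\beta(x_j,k_j,u^\alpha_j\res\beta,i_j)$ for $\V$-almost all $j$;
\item for $\beta<\alpha$ in $S'$, we have $[g_\beta]<[g_\alpha]$ iff $u^\beta_j\s u^\alpha_j$ for
$\V$-almost all $j$.
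\end{enumerate}
\end{lemma}
\begin{proof}
For $\alpha\in S$, write $g_\alpha(j)=f_\alpha(\ell^\alpha_j)$. Call $\alpha$ \emph{positive} if no null set
contains $\ell^\alpha_j$ for almost all $j$.

\begin{claim} Stationarily many $\alpha\in S$ are positive.
\end{claim}
\begin{proof}
\br Assume (a). Choose $g_\alpha$ also for $\alpha\notin S$, so that
$\langle[g_\alpha]\mid\alpha<\kappa\rangle$ is a cofinal branch. Define a strategy as follows.
At a position with maximum $\gamma$, let $N_\gamma\s\Lambda_{\gamma+1}$ be a null set that contains
$g_{\gamma+2}(j)(\gamma)$ for almost all $j$, if there is one, and let $N_\gamma=\emptyset$ otherwise.
Pick $\rho_\gamma\in\chi\setminus\{g_{\gamma+2}(j)(\gamma+1)\mid j\in J\}$.
Play $N_\gamma$ together with the map $t\mapsto t^\smallfrown\langle\rho_\gamma\rangle$.

By Lemma~\ref{obey}(1), it suffices to show that every $\alpha$ obeying this strategy is positive.
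Suppose that $\alpha$ is a counterexample. By (N3) and Lemma~\ref{read}(1), for every large
$\gamma\in C_\alpha$ there is a null set that contains
\[\ell^\alpha_j|(\gamma+1)=g_\alpha(j)(\gamma)=g_{\gamma+2}(j)(\gamma)\]
for almost all $j$. So $N_\gamma$ is such a set. Choose a large $\gamma$ at which the strategy is followed.
By Lemma~\ref{read}(2), almost all $j$ satisfy $g_\alpha(j)(\gamma+1)=\rho_\gamma\ne g_{\gamma+2}(j)(\gamma+1)$.
This contradicts $[g_{\gamma+2}]<[g_\alpha]$.

\br Assume (b), and suppose that stationarily many $\alpha\in S$ are not positive.
For each of them, choose $J_\alpha\in\V$ such that $\{\ell^\alpha_j\mid j\in J_\alpha\}$ is null.
Then choose $\gamma_\alpha\in C_\alpha$ above the heights of the bases of these labels, such that
$\gamma_\alpha+1$ is as in (N3). Put $w^\alpha_j=g_\alpha(j)\res(\gamma_\alpha+1)$ for $j\in J_\alpha$.
By Lemma~\ref{read}(1), the last entries of these nodes form a null set, and
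$w^\alpha_j=w^\alpha_{j'}$ iff $g_\alpha(j)=g_\alpha(j')$.

By Fodor's lemma and the closure of $\kappa$, there is a stationary set on which $J_\alpha=J^*$ and
$w^\alpha_j=w_j$ do not depend on $\alpha$. Let $I\s J^*$ contain one index for each value $w_j$.
Then $\vec w=\langle w_j\mid j\in I\rangle$ is loose, and $g_\alpha\res I\in T(\vec w)$ for all $\alpha$ in
that stationary set. By Theorem~\ref{loose}, two of the $g_\alpha$ are comparable on $I$.
They are then comparable on $J^*$, contrary to (b).
\end{proof}

For $\alpha\in S$, the bases of the labels $\ell^\alpha_j$ have heights bounded below $\alpha$.
Such a bound leaves fewer than $\kappa$ possibilities for the sequence of their first, second and last
coordinates. So there are $\epsilon$ and a stationary set $S'$ of positive ordinals above $\epsilon$ on which
$\ell^\alpha_j=(x_j,k_j,u^\alpha_j,i_j)$, with $x_j\in T\res\epsilon$.

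Clause~(1) holds because $\{(x,k,u,i)\in\Lambda_\alpha\mid i\notin A_k\}$ is null.
Clause~(2) holds because the set in (III) is null.
Clause~(3) follows from (2) and the injectivity of $f_\beta$.
\end{proof}

\begin{definition}
A streamlined $\kappa$-tree $X$ has \emph{almost Souslin powers} if for every stationary $S\s E^\kappa_\chi$,
every $\tau<\chi$ and all $g_\alpha:\tau\to X_\alpha$ ($\alpha\in S$), there are $\beta<\alpha$ in $S$ such
that $g_\beta(j)\s g_\alpha(j)$ for all $j<\tau$.
\end{definition}

\begin{theorem}\label{realize}
Suppose that $\chi<\kappa$ is regular and uncountable, $\kappa$ is $({<}\chi)$-closed, and
$\bK\s\bB\s\mathbb U_\chi$ are sum-closed. If $\bK\ne\emptyset$, suppose also that $X$ is a streamlined
$\kappa$-Kurepa tree.
\begin{enumerate}
\item If $\p_\chi(\kappa,{\sq},1)$ holds, then there is a $\chi$-complete $\kappa$-Souslin tree $T$ with
$\bB(T)=\bB$ and $\bK(T)=\bK$.
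\item Suppose that $\p_\chi(\kappa,{\sq},\kappa)$ holds and $\bN\s\mathbb U_\chi$ is upward closed.
If $\bK\s\bN$, or if $X$ has almost Souslin powers, then $T$ may be chosen so that also $\bN(T)=\bN$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (2), we need some auxiliary trees. Let $R$ be the tree of the blueprint all of whose terms are blank.
For that blueprint, Lemma~\ref{reduce}(1) cannot hold, as we may take $A_k=\emptyset$.
Therefore $\bB(R)=\bN(R)=\emptyset$.

Split $E^\kappa_\chi$ into stationary sets $\langle E_k\mid k<\kappa\rangle$. For $\delta\in E^\kappa_\chi$,
let $z_\delta:\delta\to2$ be the characteristic function of a cofinal subset of $\delta$ of order type $\chi$.
Put $Z^k=\{z_\delta\res\alpha\mid\delta\in E_k,\ \alpha\le\delta\}$.
Every node of $Z^k_\alpha$, except for $z_\alpha$ when $\alpha\in E_k$, is the characteristic function of a
set of size less than $\chi$. So $Z^k$ is a $\kappa$-tree in which $\{z_\delta\mid\delta\in E_k\}$ is an antichain.
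Let $Y^k$ be the $\kappa$-tree with levels $Z^k_\alpha\times R_\alpha$, made streamlined by identifying a
pair of sequences with a sequence of pairs. It has an antichain that meets every level in $E_k$.

As $\mathbb U_\chi\s H_\kappa$, there are at most $\kappa$ ultrafilters to consider.
Choose a blueprint whose non-blank terms are the following, omitting the last type in case~(1):
\[\begin{array}{c|c|c|c}
\text{Type}&\text{One index $k$ for each}&\F_k&X^k\\\hline
\mathrm B&\U\in\bB&\U&{}^{<\kappa}1\\
\mathrm K&\U\in\bK&\U&X\\
\mathrm N&\U\in\bN&\U&Y^k
\end{array}\]
Let $T$ be its tree. By Lemma~\ref{ascent}, for each non-blank term $k$, the part of $X^k$ above some level
embeds into $T^{\F_k}$ with levels preserved. So $\bB\s\bB(T)$ and $\bK\s\bK(T)$, and in case~(2),
$\bN\s\bN(T)$.

For the reverse inclusions, fix $\V\in\mathbb U_\chi$, over $J$. Whenever Lemma~\ref{reduce} applies, its
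Clause~(1) shows that almost no $k_j$ is blank. So almost all $k_j$ have the same type, which we call the
type of that application. By the same clause, $\V$ lies over $\bB$ if the type is B, and over $\bK$ if the
type is K.

\begin{claim} If $\V\in\bB(T)$, then $\V\in\bB$. If $\V\in\bK(T)$, then $\V\in\bK$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{reduce}(a) to a cofinal branch of $T^\V$. The type is not N, since by Clause~(3) the
$R$-components of the nodes $u^\alpha_j$ would generate a cofinal branch of $R^\V$.
As $\bK\s\bB$ and both are sum-closed, $\V\in\bB$.

Suppose that $\V\notin\bK$. Then every cofinal branch has type B. By Clause~(2), its node at any large
level $\beta$ is represented by $j\mapsto f_\beta(x_j,k_j,0^\beta,i_j)$, where $0^\beta$ is the unique element
of ${}^\beta1$. So the branch is determined by $\langle(x_j,k_j,i_j)\mid j\in J\rangle$.
There are only $\kappa^{|J|}=\kappa$ such sequences, and hence $T^\V$ is not Kurepa.
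\end{proof}

\begin{claim} In case \textup{(2)}, if $\V\in\bN(T)$, then $\V\in\bN$.
\end{claim}
\begin{proof}
Suppose that $\V\notin\bN$, and apply Lemma~\ref{reduce}(b) to an antichain indexed by a stationary
$S\s E^\kappa_\chi$. By Clause~(3), we reach a contradiction once we find $\beta<\alpha$ in $S'$ with
$u^\beta_j\s u^\alpha_j$ for almost all $j$.

\br If the type is B, then any pair will do.

\br If the type is K, then $\V\in\bK\setminus\bN$. So $X$ has almost Souslin powers, and this provides a pair.

\br Suppose that the type is N. If $k_j=k$ for almost all $j$, then $\F_k\rk\V$ by Clause~(1), contrary to
$\V\notin\bN$. So for each $\alpha\in S'$, the set $J_\alpha$ of those $j$ for which $k_j$ has type N and
$\alpha\notin E_{k_j}$ belongs to $\V$. For $j\in J_\alpha$, the first component of $u^\alpha_j$ is the
characteristic function of a set $c^\alpha_j$ of size less than $\chi$.
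The union of these sets is bounded in $\alpha$. So $J_\alpha$ and
$\langle c^\alpha_j\mid j\in J_\alpha\rangle$ are constant on a stationary $S''\s S'$,
and there the first components are comparable for all $j\in J_\alpha$.
Since $\V\notin\bN(R)$, there are $\beta<\alpha$ in $S''$ whose second components are comparable for almost
all $j$, too.
\end{proof}
The two claims give the reverse inclusions.
\end{proof}

\section{A Kurepa tree with almost Souslin powers}\label{sec6}

To allow $\bK\nsubseteq\bN$ in Theorem~\ref{main}, one more tree is needed.
Golshani \cite{Gol} showed that $L$ contains an almost Souslin $\aleph_1$-Kurepa tree.
We need to handle infinite powers, so we make the branches follow common rules at common levels.
The argument that produces many branches is modeled on the classical constructions of Solovay and Jensen
(see \cite{Dev84}), and the guessing by small sets is a variant of the reflected diamond of \cite{Rin11}.

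\begin{theorem}\label{kurepa}
Assume $V=L$. Let $\chi=\lambda$ be regular and uncountable, and let $\kappa=\lambda^+$.

Then there is a $\kappa$-Kurepa tree $X\s{}^{<\kappa}2$ with almost Souslin powers.
\end{theorem}
\begin{proof}
Write $E=E^\kappa_\lambda$, and fix a bijection $\phi:\kappa\to L_\kappa$.
Level sequences in this proof are indexed by bounded subsets of $\lambda$.

\begin{claim}\label{guess}
There are sets $d_\xi\s a_\xi\in[\xi]^{<\lambda}$, for $\xi<\kappa$, such that for every $\alpha\in E$:
\begin{itemize}
\item along some club in $\alpha$ of type $\lambda$, the sets $a_\xi$ increase continuously, with union $\alpha$;
\item for every $Y\s\alpha$, the set $G(Y)=\{\xi<\alpha\mid Y\cap a_\xi=d_\xi\}$ is stationary in $\alpha$.
\end{itemize}
\end{claim}
\begin{proof}
Fix a $\square_\lambda$-sequence $\langle C_\xi\mid\xi\in\acc(\kappa)\rangle$ with $0\notin C_\xi$,
surjections $\pi_\beta:\lambda\to\beta$ for $0<\beta<\kappa$, and a $\diamondsuit(\lambda)$-sequence
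$\langle D_\epsilon\s\epsilon\times\epsilon\mid\epsilon<\lambda\rangle$ that guesses subsets of
$\lambda\times\lambda$. For $\xi\in\acc(\kappa)$ and $\epsilon=\otp(C_\xi)$, define
$\sigma_\xi:\epsilon\times\epsilon\to\xi$ by $\sigma_\xi(i,i')=\pi_\beta(i')$, where $\beta$ is the
$i^{\text{th}}$ element of $C_\xi$. If $\epsilon<\lambda$, let $a_\xi=\range(\sigma_\xi)$ and
$d_\xi=\sigma_\xi[D_\epsilon]$. For all other $\xi$, let both sets be empty.

For $\alpha\in E$, the map $\sigma_\alpha$ is onto $\alpha$ and extends $\sigma_\xi$ for all
$\xi\in\acc(C_\alpha)$. This gives the first bullet. The second follows by guessing $\sigma_\alpha^{-1}[Y]$.
\end{proof}

Given a list $\langle Y_\zeta\mid\zeta<\alpha\rangle$ of subsets of some $\alpha\le\kappa$, say that
$\xi<\alpha$ \emph{selects} $Y_\zeta$ if $\zeta$ is the first element of $a_\xi$ with $Y_\zeta\cap a_\xi=d_\xi$.
If $\alpha\in E$, then for club many $\xi<\alpha$, distinct sets with indices in $a_\xi$ differ on $a_\xi$.
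So for $\alpha\in E$:
\begin{equation}\label{select}
\text{each $Y$ on the list is selected by all but nonstationarily many $\xi\in G(Y)$.}
\end{equation}

Suppose that $X\res\alpha$ has been defined, where $\alpha\le\kappa$. A set $Y\s\alpha$ is an
\emph{$\alpha$-code} if $e_Y:=\phi[Y]$ is a function from $X\res\alpha$ to itself with $t\s e_Y(t)$ for all $t$.
An \emph{$\alpha$-branch} is a function $b:\alpha\to2$ whose proper initial segments are in $X\res\alpha$.
For $\alpha\in E$, we say that $b$ \emph{follows} the $\alpha$-code $Y$ if $e_Y(b\res\xi)\s b$ for all but
nonstationarily many $\xi\in G(Y)$.

For $\alpha\in E$, let $O_\alpha$ be the set of ordinals $\gamma$ such that
$L_\gamma\models\mathsf{ZF}^-+\text{``}\alpha=\lambda^+\text{''}$. It is bounded in $\kappa$.
Fix $\mu(\alpha)<\kappa$ above $\alpha$ and all members of $O_\alpha$, with $L_{\mu(\alpha)}\models\mathsf{ZF}^-$.
An $\alpha$-branch $b\in L_{\mu(\alpha)}$ is \emph{acceptable} if, for every $\gamma\in O_\alpha$ with
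$b\notin L_\gamma$, it follows every $\alpha$-code in $L_\gamma$.

We now define $X$ by recursion, keeping levels of size at most $\lambda$, and keeping every node extendible
to all higher levels. Let $X_0=\{\emptyset\}$, and give each node both of its immediate successors.
At a limit $\alpha\notin E$, let $X_\alpha$ consist of all $\alpha$-branches.
At $\alpha\in E$, let $X_\alpha$ consist of the acceptable $\alpha$-branches together with the branches
$b^\alpha_x$ of the next claim.

\begin{claim}\label{generic}
For $\alpha\in E$, there are $\alpha$-branches $b^\alpha_x\supseteq x$, for $x\in X\res\alpha$, such that:
\begin{enumerate}
\item each $b^\alpha_x$ follows every $\alpha$-code in $L_{\mu(\alpha)}$;
\item if $\langle x_j\mid j\in I\rangle$ is an injective level sequence in $X\res\alpha$, and
$D\in L_{\mu(\alpha)}$ is a set of level sequences that is dense above it in $X\res\alpha$,
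then $\langle b^\alpha_{x_j}\mid j\in I\rangle$ extends a member of $D$.
\end{enumerate}
\end{claim}
\begin{proof}
List $\mathcal P(\alpha)\cap L_{\mu(\alpha)}$ in type $\alpha$. Using $\lambda^{<\lambda}=\lambda$,
enumerate in type $\lambda$ both the nodes of $X\res\alpha$ and the pairs $(\vec x,D)$ as in (2).
We build a continuous increasing sequence $\langle\xi_\epsilon\mid\epsilon<\lambda\rangle$ cofinal in $\alpha$.
At stage $\epsilon$, fewer than $\lambda$ nodes $x$ are \emph{active}, and each has an approximation
$p(x)\in X_{\xi_\epsilon}$ extending it. Initially no node is active.

To pass to stage $\epsilon+1$, first replace each $p(x)$ by $e_Y(p(x))$, provided that $\xi_\epsilon$ selects
an $\alpha$-code $Y$. Next, activate the $\epsilon^{\text{th}}$ node and the entries of $\vec x$, where
$(\vec x,D)$ is the $\epsilon^{\text{th}}$ pair, putting $p(x)=x$ for newly active nodes.
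Extend all approximations to a common level. Extend those of the entries of $\vec x$ further, so that they
form a member of $D$. Finally, extend all approximations to a common level $\xi_{\epsilon+1}<\alpha$ that is
above $\xi_\epsilon$ and above the $\epsilon^{\text{th}}$ member of a fixed cofinal subset of $\alpha$.

At limit stages take unions. These are nodes, since $\cf(\xi_\epsilon)<\lambda$.
Let $b^\alpha_x$ be the union of the approximations of $x$. Then (2) is clear, and (1) follows from \eqref{select}.
\end{proof}

This completes the definition of $X$. Call $M\prec L_{\kappa^+}$ \emph{suitable} if $|M|=\lambda$,
$\alpha:=M\cap\kappa\in E$, and $M$ contains $\lambda$, $\phi$, $X$ and $\langle(a_\xi,d_\xi)\mid\xi<\kappa\rangle$.
By condensation, $M$ collapses to $L_\gamma$ for some $\gamma\in O_\alpha$.
The collapse fixes the transitive set $M\cap L_\kappa=\phi[\alpha]$ pointwise, and sends each $A\in M$ with
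$A\s L_\kappa$ to $A\cap M$. In particular, it sends $X$ to $X\res\alpha$.
A subset $Y\in M$ of $\kappa$ is a $\kappa$-code iff $Y\cap\alpha$ is an $\alpha$-code, and in that case
$e_{Y\cap\alpha}\s e_Y$. The $\alpha$-branches in $L_\gamma$ are the restrictions of the $\kappa$-branches in $M$.

\begin{claim}\label{rule}
Let $\vec w$ be an injective level sequence, and let $D\s X(\vec w)$ be dense and closed under extensions.
Then there is a $\kappa$-code $Y$ such that $e_Y\circ\vec t\in D$ for all $\vec t\in X(\vec w)$.
\end{claim}
\begin{proof}
For each $\xi<\kappa$, take a suitable $M$ containing $\vec w$, $D$ and $\xi$, and let $\alpha=M\cap\kappa$.
The levels of $X(\vec w)$ have size at most $\lambda$, so its elements with entries in $X\res\alpha$ all lie
in $M$. Thus $D\cap M$ is dense among them, and it belongs to $L_{\mu(\alpha)}$.
Put $e(t)=b^\alpha_t$ for $t\in X_\xi$. By Claim~\ref{generic}(2), $Y=\phi^{-1}[e]$ is as required.
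\end{proof}

\begin{claim} The tree $X$ has almost Souslin powers.
\end{claim}
\begin{proof}
Suppose that $\vec g=\langle g_\beta:\tau\to X_\beta\mid\beta\in S\rangle$ is a counterexample.
As $S\s E$ is stationary and $\lambda^{<\lambda}=\lambda$, there is a suitable $M$ with $\vec g\in M$,
${}^{<\lambda}M\s M$ and $\alpha=M\cap\kappa\in S$. Let $L_\gamma$ be its collapse, and put
$P=\{j<\tau\mid g_\alpha(j)\in L_\gamma\}$. For $j\in P$, fix a $\kappa$-branch $b_j\in M$ extending $g_\alpha(j)$.
For $j\notin P$, the node $g_\alpha(j)$ follows every $\alpha$-code in $L_\gamma$,
by acceptability or by Claim~\ref{generic}(1).

For $j,j'\in\tau\setminus P$, write $j\sim j'$ if $g_\alpha(j)=g_\alpha(j')$, and let $I$ be a set of
representatives. Pick $\epsilon<\alpha$ such that $\vec w=\langle g_\alpha(j)\res\epsilon\mid j\in I\rangle$
is injective. Let $S^*$ be the set of all $\beta\in S$ above $\epsilon$ such that:
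\begin{itemize}
\item $g_\beta(j)\s b_j$ for all $j\in P$;
\item $g_\beta(j)=g_\beta(j')$ whenever $j\sim j'$;
\item $g_\beta\res I$ extends $\vec w$.
\end{itemize}
Then $S^*\in M$ and $\alpha\in S^*$, so $S^*$ also has an element below $\alpha$.
Since $\vec g$ is a counterexample, $I\ne\emptyset$ and $A=\{g_\beta\res I\mid\beta\in S^*\}$ is an antichain
in $X(\vec w)$. Let $D\in M$ be the set of elements of $X(\vec w)$ that are neither in $A$ nor below a member
of $A$. It is closed under extensions. It is dense, since it contains the proper extensions of members of $A$.

Take $Y\in M$ as in Claim~\ref{rule}. For every $j\in I$, the node $g_\alpha(j)$ follows $Y\cap\alpha$.
As $|I|<\cf(\alpha)$ and $G(Y\cap\alpha)$ is stationary, there is a single $\xi\in(\epsilon,\alpha)$ with
$e_Y(g_\alpha(j)\res\xi)\s g_\alpha(j)$ for all $j\in I$. So $g_\alpha\res I\in D\cap A$, which is impossible.
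\end{proof}

\begin{claim} The tree $X$ is Kurepa.
\end{claim}
\begin{proof}
Otherwise, the set $\mathcal B$ of $\kappa$-branches belongs to $L_{\kappa^+}$.
Let $q$ be the tuple consisting of $\mathcal B$ and the parameters in the definition of suitability.
For $\xi\le\kappa$, let $M_\xi\prec L_{\kappa^+}$ consist of the elements definable from $q$ and ordinals
below $\xi$. Then $\mathcal B\s M_\kappa$, the set $C=\{\xi<\kappa\mid M_\xi\cap\kappa=\xi\}$ is a club,
and $M_\alpha$ is suitable for $\alpha\in C\cap E$.

If $\phi(\zeta)$ consists of a formula and finitely many ordinals that, together with $q$, define a subset of
$\kappa$ in $L_{\kappa^+}$, let $Y_\zeta$ be that subset. Otherwise, let $Y_\zeta=\emptyset$.
Then $\{Y_\zeta\mid\zeta<\xi\}=M_\xi\cap\mathcal P(\kappa)$ for $\xi\in C$.

We define an increasing sequence of nodes $b_\xi\in X_\xi$, for $\xi\in C$, starting with the $\phi$-least
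node of level $\min(C)$. Given $b_\xi$, let $\xi'=\min(C\setminus(\xi+1))$. Put $t=e_Y(b_\xi)$ if $\xi$
selects a $\kappa$-code $Y$ from $\langle Y_\zeta\mid\zeta<\kappa\rangle$, and $t=b_\xi$ otherwise.
As $t\in M_{\xi'}$, its height is below $\xi'$. Let $b_{\xi'}$ be its $\phi$-least extension in $X_{\xi'}$.
At $\alpha\in\acc(C)$, let $b_\alpha$ be the union of the earlier nodes.
If $\alpha\notin E$, then $b_\alpha\in X_\alpha$. If $\alpha\in E$, we show that $b_\alpha$ is acceptable.

Let $L_\delta$ be the collapse of $M_\alpha$. By \eqref{select} for the list
$\langle Y_\zeta\cap\alpha\mid\zeta<\alpha\rangle$, the branch $b_\alpha$ follows every $\alpha$-code in
$L_\delta$. This takes care of all $\gamma\in O_\alpha$ with $\gamma\le\delta$.
Now suppose that $\gamma>\delta$ and $L_\gamma\models\mathsf{ZF}^-$. Then $L_\gamma$ contains $L_\delta$,
its satisfaction relation, and the collapse of $q$. From these it computes $C\cap\alpha$ and
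$\langle Y_\zeta\cap\alpha\mid\zeta<\alpha\rangle$. It also contains the restrictions to $\alpha$ of $X$,
$\phi$ and $\langle(a_\xi,d_\xi)\mid\xi<\kappa\rangle$. So the recursion below $\alpha$ can be carried out
in $L_\gamma$, and $b_\alpha\in L_\gamma$. This applies to $\gamma=\mu(\alpha)$ and to the remaining members
of $O_\alpha$. Hence $b_\alpha$ is acceptable.

Thus $b=\bigcup_{\xi\in C}b_\xi$ is in $\mathcal B\s M_\kappa$. The map
$t\mapsto t^\smallfrown\langle1-b(\dom(t))\rangle$ therefore has a $\kappa$-code $Y\in M_\kappa$.
Pick $\alpha\in\acc(C)\cap E$ with $Y\in M_\alpha$. We have seen that $b_\alpha$ follows $Y\cap\alpha$.
So $e_Y(b\res\xi)\s b$ for some $\xi$, that is, $b(\xi)=1-b(\xi)$. This is a contradiction.
\end{proof}
The last two claims prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(1)\Rightarrow(2)$ is Lemma~\ref{necessary}. For the converse,
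$\p_\lambda(\lambda^+,{\sq},\lambda^+)$ holds by Fact~\ref{proxy}(1).
Apply Theorem~\ref{realize}(2) with the tree $X$ of Theorem~\ref{kurepa}.
\end{proof}

For $\lambda$ singular of uncountable cofinality and $\chi=\cf(\lambda)$, Theorem~\ref{realize} gives the
equivalence of Theorem~\ref{main} for those triples in which $\bK\s\bN$.
A positive answer to the following question would remove that restriction.

\begin{Q} Assume $V=L$, and let $\lambda$ be singular with $\chi=\cf(\lambda)>\omega$.
Is there a $\lambda^+$-Kurepa tree with almost Souslin powers?
\end{Q}

\end{document}
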